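\documentclass[11pt]{article}

\usepackage[noline,ruled,noend,linesnumbered]{algorithm2e}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{plain}

\DeclareMathOperator*{\E}{E}
\DeclareMathOperator*{\Var}{Var}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}

\title{Testing subadditivity and union-closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every constant $\epsilon>0$, a \emph{polynomial} number of queries suffices to test whether a family of subsets of $[n]$ is union-closed or $\epsilon$-far from union-closed. Our tester is non-adaptive, has one-sided error, and makes $n^{O(\log(1/\epsilon))}$ queries. This matches the non-adaptive lower bound of Chen, De, Li, Nadimpalli, and Servedio (2024) and improves on their upper bound of $2^{\tilde O(\sqrt n)}$.

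Union-closed families are the zero sets of Boolean subadditive functions. We also answer the question of Blais and Bommireddi (2017) of whether subadditivity of real-valued functions $f:\cube\to[0,1]$ is testable in $\ell_p$ distance with a constant number of queries. In general it is not, and non-adaptive testers need $2^{\Omega(n^{1/4})}$ queries. But a \emph{constant} number of queries does suffice when $f$ is known to be monotone. The reason is a new structure theorem: up to a small error, every monotone subadditive function lies between two juntas such that every function between them is subadditive.
\end{abstract}

\section{Introduction}

A property tester has query access to a function and must decide whether the function has a given property or is $\epsilon$-far from every function that has it. For functions on the hypercube $\cube$ and constant $\epsilon$, the cost of this task varies widely. Linearity can be tested with a constant number of queries~\cite{BLR93}. Monotonicity needs a polynomial number~\cite{GGLRS00,KMS18,CWX17}. Submodularity, with distance measured in the Hamming metric, needs $2^{\tilde\Theta(\sqrt n)}$~\cite{SV14,PY26}.

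In this work we ask where \emph{subadditivity} belongs on this scale. We identify each $x\in\cube$ with the set $\{i:x_i=1\}$. A function $f:\cube\to[0,1]$ is subadditive if
\[
f(x\cup y)\le f(x)+f(y)\qquad\text{for all }x,y\in\cube .
\]
For real-valued functions we use the $\ell_p$ testing model of Berman, Raskhodnikova, and Yaroslavtsev~\cite{BRY14}, where the distance between $f$ and $g$ is $\|f-g\|_p$.

\subsection{Testing subadditive functions}

The testability of subadditivity has been raised twice, in two different languages. The first time was for valuation functions. Blais and Bommireddi~\cite{BB17} gave constant-query $\ell_p$ testers for submodular functions, XOS functions, and the smaller classes of the complement-free hierarchy. Their testers rely on the theorem of Feldman and Vondr\'ak~\cite{FV16} that such functions are close to juntas. No such theorem holds for subadditive functions, since \emph{every} function with values in $[\frac12,1]$ is subadditive. Whether subadditivity has a constant-query tester was the first open problem of~\cite{BB17}.

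The second time was for set systems. A Boolean function is subadditive exactly when its zero set $F$ is \emph{union-closed}, meaning that $x,y\in F$ implies $x\cup y\in F$. Chen, De, Li, Nadimpalli, and Servedio~\cite{CDLNS24} gave a tester for union-closedness with $\mathrm{poly}(n^{\sqrt{n\log(1/\epsilon)}},1/\epsilon)$ queries. They also proved that non-adaptive testers need $n^{\Omega(\log(1/\epsilon))}$ queries whenever $2^{-n^{0.49}}\le\epsilon<c$, for a constant $c>0$, and they asked for this gap to be narrowed. To our knowledge, these bounds have remained the best known. Our main result closes the gap.

\begin{thm}\label{thm:uc}
For any $n\ge2$ and $0<\epsilon\le\frac12$, there is a non-adaptive $\epsilon$-tester for union-closedness with one-sided error and query complexity $n^{O(\log(1/\epsilon))}$.
\end{thm}

The non-adaptive query complexity of union-closedness is therefore $n^{\Theta(\log(1/\epsilon))}$ throughout the range of the lower bound. For constant $\epsilon$ it is polynomial in $n$, where the previous upper bound was $2^{\tilde O(\sqrt n)}$.

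For real-valued functions, the answer to the question of~\cite{BB17} depends on monotonicity. Valuations are usually assumed to be monotone, since an agent can discard unwanted goods. Under this assumption the answer is yes.

\begin{thm}\label{thm:promise}
For any $\epsilon>0$ and $p\ge1$, there is a non-adaptive algorithm whose query complexity depends only on $\epsilon$ and $p$, and which
\begin{itemize}
\item accepts every subadditive function $f:\cube\to[0,1]$ with probability $1$; and
\item rejects, with probability at least $\frac23$, every monotone function $f:\cube\to[0,1]$ that is $\epsilon$-far from subadditive in $\ell_p$ distance.
\end{itemize}
\end{thm}

If monotonicity is part of the property and is not promised, then checking it accounts for essentially the whole cost.

\begin{thm}\label{thm:both}
For any fixed $p\ge1$ and any sufficiently small fixed $\epsilon>0$, the non-adaptive query complexity of $\epsilon$-testing in the $\ell_p$ model whether a function is both monotone and subadditive is $\tilde\Theta(\sqrt n)$.
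\end{thm}

Without monotonicity the answer is no. Three values are enough to make the problem exponentially harder, for non-adaptive testers, than it is for Boolean functions.

\begin{thm}\label{thm:general}
For any fixed $p\ge1$ and any sufficiently small fixed $\epsilon>0$, in the $\ell_p$ model,
\begin{itemize}
\item every $\epsilon$-tester for subadditivity makes $\tilde\Omega(n^{1/3})$ queries, and every non-adaptive one makes $2^{\Omega(n^{1/4})}$ queries; and
\item the query complexity of non-adaptive $\epsilon$-testing with one-sided error is $2^{\tilde\Theta(\sqrt n)}$.
\end{itemize}
The lower bounds hold for functions with values in $\{\frac13,\frac23,1\}$.
\end{thm}

Theorem~\ref{thm:general} follows from a short reduction to results of~\cite{CDLNS24,CWX17} and an adaptation of the tester of~\cite{CDLNS24}. The other three theorems rest on two new structural results, which we describe next.

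\subsection{The structure of subadditive functions}

The first result says that union-closedness is, approximately, a local property. An \emph{$r$-local violation} of a family $F\subseteq\cube$ is a pair $x,y\in F$ with
\[
|x\setminus y|\le r,\qquad |y\setminus x|\le r,\qquad x\cup y\notin F .
\]
Let $\beta_r(F)$ be the fraction of points of $\cube$ that belong to an $r$-local violation.

\begin{thm}\label{thm:local}
For every $F\subseteq\cube$ and every integer $r\ge1$, there is a union-closed family $G\subseteq\cube$ with
\[
\frac{|F\triangle G|}{2^n}\le 2^{-r}+3(n+1)^{r+2}\,\beta_r(F).
\]
\end{thm}

In particular, a family with no $r$-local violation is $2^{-r}$-close to union-closed, whatever the dimension. The first term cannot be improved beyond a constant factor in the exponent. The family of all $x$ whose first $2r+2$ bits are $1^{r+1}0^{r+1}$ or $0^{r+1}1^{r+1}$ has no $r$-local violation, and it is $2^{-2r-2}$-far from union-closed.

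The second result takes the place of the junta theorem for subadditive valuations. Such a valuation need not be close to a junta, but its subadditivity can be certified by a pair of juntas.

\begin{defn}
A \emph{$k$-sandwich} $\calS=(J,L,U)$ consists of a set $J\subseteq[n]$ and two monotone functions $L\le U$ from $\{0,1\}^J$ to $\{0,\frac1k,\ldots,1\}$ such that
\[
U(u\cup v)\le L(u)+L(v)\qquad\text{for all }u,v\in\{0,1\}^J .
\]
Its \emph{size} is $|J|$. The \emph{clipping} of $f$ to $\calS$ is $f^{\calS}(x)=\min\{U(x_J),\max\{L(x_J),f(x)\}\}$.
\end{defn}

Every function that lies between $L(x_J)$ and $U(x_J)$ is subadditive. For example, $L=\frac12$ and $U=1$ form a sandwich of size $0$. We show that sandwiches of constant size account for all monotone subadditive functions.

\begin{thm}\label{thm:sandwich}
For every integer $k\ge2$ there is a constant $K=K(k)$ with the following property. For every monotone $f:\cube\to[0,1]$, there is a $k$-sandwich $\calS$ of size at most $K$ with
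\[
\|f-f^{\calS}\|_1\le\frac3k+k^{K+1}\,\rej_k(f),
\]
where $\rej_k(f)$ is the probability that the \textsc{Split Test} (Algorithm~\ref{alg:split}) rejects $f$. In particular, if $f$ is also subadditive, then $\|f-f^{\calS}\|_1\le 3/k$.
\end{thm}

\subsection{Overview of the proofs}

\paragraph{Union-closed families.}
The tester draws random points and searches for an $r$-local violation around each one, with $r\approx\log(1/\epsilon)$. The difficulty is that a typical violation involves sets at distance about $\sqrt n$, and the tester never looks that far.

Call a member $x$ of $F$ \emph{trapped} if there is an $r$-dimensional subcube with bottom $x$ that contains no other member, and \emph{free} otherwise. In the absence of local violations, the subcubes of different trapped members are disjoint, so only a $2^{-r}$ fraction of the cube is trapped. A free member can always move up by a short step toward any distant set that contains it. The key observation is that the member it reaches is again free. Hence the union $I(w)$ of the free members just below $w$ is a monotone function of $w$, although it is defined locally. The points with $I(w)=w$ then form a union-closed family that is close to $F$. When there are a few local violations, each of the $n$ bits of $I$ has only a few decreasing edges, and we repair these bits one at a time using the analysis of the edge tester~\cite{GGLRS00}.

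Disjoint subcubes above the members of a union-closed family also appear in Reimer's average set size theorem~\cite{Rei03}. For $r=1$, their disjointness is the observation behind Karpas's bound on the upper shadow~\cite{Kar17}.

\paragraph{Monotone valuations.}
The \textsc{Split Test} partitions a random set into a few random parts and compares its value with the sum of their values. The parts are much smaller than typical sets, while distance is measured on typical sets. To connect the two, we find a constant-size set $J$ and a bias $\rho\in[\frac14,\frac12]$ such that, for most settings $u$ of $J$, the value of $f$ is concentrated when the other coordinates are $\rho$-biased. By monotonicity, this one value is both an approximate lower bound for $f$ on typical sets and an approximate upper bound for $f$ on the parts. The sandwich is built from these values.

The use of sharp thresholds and regularity to reduce a monotone constraint to a junta goes back to Dinur and Friedgut~\cite{DF09}; see also Friedgut and Regev~\cite{FR18} and Lifshitz~\cite{Lif20}. Our Lemma~\ref{lem:reg} is in this tradition. The feature we need is that the coordinates in $J$ stay uniform while the others are biased.

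\subsection{Discussion and open problems}

Our results leave three gaps. First, for general real-valued functions we do not determine the two-sided query complexity. The upper bound is $2^{\tilde O(\sqrt n)}$, while the lower bound is $2^{\Omega(n^{1/4})}$ for non-adaptive testers and only polynomial for adaptive ones. Second, the lower bound that matches Theorem~\ref{thm:uc} is for non-adaptive testers. Can union-closedness be tested with $\mathrm{poly}(n,1/\epsilon)$ adaptive queries? Third, our bound on $K(k)$ is a tower of height $2^{O(k^4)}$, and so the constant in Theorem~\ref{thm:promise} is enormous. We do not know whether the \textsc{Split Test} is in fact much more efficient.

\section{Preliminaries}\label{sec:prelims}

Let $\calF_n$ be the set of functions from $\cube$ to $[0,1]$. For $J\subseteq[n]$ and $u\in\{0,1\}^J$, we write $f_u$ for the function $y\mapsto f(u,y)$ on $\{0,1\}^{[n]\setminus J}$. We write $t_+=\max\{t,0\}$. Random points are uniform unless we say otherwise, and $\mu_\rho$ is the product distribution in which each bit equals $1$ with probability $\rho$. A Hamming ball of radius $r$ contains at most $(n+1)^r$ points.

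\subsection{Property testing}

An \emph{$\epsilon$-tester} for a property accepts every function with the property and rejects every function at distance at least $\epsilon$ from it, each with probability at least $\frac23$. It has \emph{one-sided error} if it always accepts functions with the property. It is \emph{non-adaptive} if it chooses all of its queries before it sees any answer. Families of sets are identified with their indicator functions, and the distance between $F$ and $G$ is $|F\triangle G|/2^n$. In the $\ell_p$ model the distance is $\|f-g\|_p=\E_x[|f(x)-g(x)|^p]^{1/p}$. For $f,g\in\calF_n$ we have
\begin{equation}\label{eq:lp}
\|f-g\|_p^p\le\|f-g\|_1\le\|f-g\|_p .
\end{equation}

A family is \emph{intersecting} if every two of its members, distinct or not, have a common element. We use the following known bounds.

\begin{thm}\label{thm:known}
There is a constant $c>0$ such that the following hold.
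\begin{enumerate}
\item Every non-adaptive $c$-tester for intersecting families makes $2^{\Omega(n^{1/4})}$ queries, and $2^{\Omega(\sqrt n)}$ queries if it has one-sided error~\cite{CDLNS24}.
\item Every $c$-tester for monotonicity of Boolean functions makes $\tilde\Omega(n^{1/3})$ queries, and $\tilde\Omega(\sqrt n)$ queries if it is non-adaptive~\cite{CWX17}.
\item Monotonicity of functions in $\calF_n$ has a non-adaptive $\epsilon$-tester in the $\ell_1$ model with one-sided error and $\tilde O(\sqrt n/\epsilon^2)$ queries. (This is the Boolean tester of~\cite{KMS18}, combined with the reduction of~\cite{BRY14}.)
\end{enumerate}
\end{thm}

\subsection{Monotonicity}

An edge $(w,w\cup\{j\})$ is \emph{decreasing} for $g:\cube\to\{0,1\}$ if $g(w)=1$ and $g(w\cup\{j\})=0$.

\begin{fact}[Goldreich et al.~\cite{GGLRS00}]\label{fact:edge}
A Boolean function with at most $v$ decreasing edges can be made monotone by changing at most $2v$ of its values.
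\end{fact}

\begin{fact}\label{fact:matching}
If $g:\cube\to\{0,1\}$ is $\epsilon$-far from monotone, then there are at least $\epsilon2^{n-1}$ vertex-disjoint pairs $x\subseteq z$ with $g(x)=1$ and $g(z)=0$.
\end{fact}

Indeed, take a maximal collection of such pairs. The up-closure of the uncovered points of $g^{-1}(1)$ agrees with $g$ on every uncovered point.

\begin{fact}\label{fact:clip}
For any sandwich $\calS$ and any $f,g\in\calF_n$, the function $f^{\calS}$ is subadditive, it is monotone whenever $f$ is, and $\|f^{\calS}-g^{\calS}\|_1\le\|f-g\|_1$.
\end{fact}

The first assertion holds because $f^{\calS}(x\cup y)\le U(x_J\cup y_J)\le L(x_J)+L(y_J)\le f^{\calS}(x)+f^{\calS}(y)$. The other two are immediate from the definition of clipping.

\subsection{Influence}

The \emph{influence} of coordinate $i$ on a monotone function $g$ at bias $\rho$ is
\[
\Inf^\rho_i(g)=\E_{y\sim\mu_\rho}\big[g(y\cup\{i\})-g(y\setminus\{i\})\big]\ge0 .
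\]
The expectation of $g$ under a product distribution is linear in the bias of each coordinate. At $\mu_\rho$, its slope in the bias of coordinate $i$ is $\Inf_i^\rho(g)$. In particular,
\begin{equation}\label{eq:russo}
\frac{d}{d\rho}\E_{\mu_\rho}[g]=\sum_i\Inf_i^\rho(g).
\end{equation}
The next proposition is a standard consequence of an inequality of Talagrand~\cite{Tal94}. We derive it in Appendix~\ref{app:proofs}.

\begin{prop}\label{prop:kkl}
There is an absolute constant $C$ such that the following holds for all $\rho\in[\frac14,\frac12]$ and $0<\tau<1$. If $g$ is monotone with values in $[0,1]$ and $\Inf^\rho_i(g)\le\tau$ for every $i$, then
\[
\Var_{\mu_\rho}[g]\le\frac{C}{\ln(1/\tau)}\sum_i\Inf_i^\rho(g).
\]
\end{prop}

\section{Testing union-closedness}\label{sec:uc}

We prove Theorem~\ref{thm:local} and use it to analyze the \textsc{Local Union Tester}.

\begin{algorithm}[t]
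\KwData{$r=\lceil\log_2(2/\epsilon)\rceil$, $m=\lceil12(n+1)^{r+2}/\epsilon\rceil$}
Draw $x^{(1)},\ldots,x^{(m)}\in\cube$ independently and uniformly\;
Query every point within Hamming distance $2r$ of some $x^{(i)}$\;
If some $x^{(i)}$ belongs to an $r$-local violation, reject\;
Otherwise, accept\;
\caption{\textsc{Local Union Tester}$(F,\epsilon)$}
\label{alg:uc}
\end{algorithm}

\subsection{Proof of Theorems~\ref{thm:local} and~\ref{thm:uc}}

Fix $F$ and $r$, and call the elements of $F$ \emph{members}. A point is \emph{bad} if it belongs to an $r$-local violation. A point is \emph{clean} if there is no bad point within Hamming distance $r$ of it. The fraction $\gamma$ of points that are not clean satisfies
\begin{equation}\label{eq:gamma}
\gamma\le(n+1)^r\beta_r(F).
\end{equation}

\begin{defn}
A \emph{trap} for a member $x$ is a set $P\subseteq[n]\setminus x$ with $|P|=r$ such that $x\cup T\notin F$ for every nonempty $T\subseteq P$. A member is \emph{trapped} if it has a trap, and \emph{free} otherwise. The \emph{interior} of a point $w\in\cube$ is
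\[
I(w)=\bigcup\big\{x:\ x\text{ is a free member},\ x\subseteq w,\ |w\setminus x|\le r-1\big\},
\]
where an empty union is $\emptyset$.
\end{defn}

Note that $I(w)\subseteq w$ for every $w$, and that $I(x)=x$ for every free member $x$. The analysis uses two lemmas. The first says that few members are trapped.

\begin{lemma}\label{lem:traps}
At most $2^{n-r}$ members are trapped and not bad.
\end{lemma}

The second says that at clean points, $I$ behaves like the map that sends $w$ to the largest member contained in it.

\begin{lemma}\label{lem:interior}
Let $w$ be clean. Then
\begin{enumerate}
\item $I(w)\subseteq I(w\cup\{j\})$ for every $j\notin w$; and
\item if $w\ne\emptyset$ and $I(w)=w$, then $w\in F$.
\end{enumerate}
\end{lemma}

We prove the lemmas in Sections~\ref{sec:traps} and~\ref{sec:interior}. First we show how they imply the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
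For each $i\in[n]$, define $g_i:\cube\to\{0,1\}$ by setting $g_i(w)=1$ if and only if $i\in I(w)$. By the first part of Lemma~\ref{lem:interior}, the lower endpoint of a decreasing edge of $g_i$ is not clean. So $g_i$ has at most $n\gamma2^n$ decreasing edges. By Fact~\ref{fact:edge}, there is a monotone Boolean function $h_i$ that differs from $g_i$ on at most $2n\gamma2^n$ points. Define
\[
G=\big\{w\ne\emptyset:\ h_i(w)=1\text{ for every }i\in w\big\}\ \cup\ \big(F\cap\{\emptyset\}\big).
\]

The family $G$ is union-closed. To see this, let $x,y\in G$, where we may assume that both are nonempty. Any $i\in x\cup y$ lies in one of the two sets, say $x$. Then $h_i(x\cup y)\ge h_i(x)=1$.

The families $F$ and $G$ agree at $\emptyset$. Now let $w\ne\emptyset$ be a point that is clean, is not a trapped member, and satisfies $h_i(w)=g_i(w)$ for every $i$. The last condition means that $w\in G$ if and only if $I(w)=w$. If $w\in F$, then $w$ is free, and so $I(w)=w$. Conversely, if $I(w)=w$, then $w\in F$ by the second part of Lemma~\ref{lem:interior}. Hence $F$ and $G$ agree at $w$.

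It remains to count the points we excluded. A $\gamma$ fraction of the points are not clean. A clean point is not bad, so by Lemma~\ref{lem:traps} at most a $2^{-r}$ fraction are clean trapped members. At most a $2n^2\gamma$ fraction have $h_i(w)\ne g_i(w)$ for some $i$. By~\eqref{eq:gamma},
\[
\frac{|F\triangle G|}{2^n}\le2^{-r}+(2n^2+1)\gamma\le2^{-r}+3(n+1)^{r+2}\beta_r(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
If $(x,y)$ is an $r$-local violation, then $y$ and $x\cup y$ are both within distance $2r$ of $x$. So the queries of the \textsc{Local Union Tester} determine whether each $x^{(i)}$ is bad. The tester is non-adaptive, and it never rejects a union-closed family.

Suppose that $F$ is $\epsilon$-far from union-closed. Since $2^{-r}\le\epsilon/2$, Theorem~\ref{thm:local} gives
\[
\beta_r(F)\ge\frac{\epsilon}{6(n+1)^{r+2}}\ge\frac2m .
\]
The tester therefore draws a bad point, and rejects, with probability at least $1-e^{-2}>\frac23$. It makes at most $m(n+1)^{2r}=O((n+1)^{3r+2}/\epsilon)=n^{O(\log(1/\epsilon))}$ queries.
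\end{proof}

\subsection{Proof of Lemma~\ref{lem:traps}}\label{sec:traps}

For each trapped member $x$ that is not bad, fix a trap $P_x$ and let
\[
Q_x=\{w:\ x\subseteq w\subseteq x\cup P_x\}.
\]
This subcube has $2^r$ points, and $x$ is the only member in it. It suffices to show that the subcubes are pairwise disjoint.

Suppose that $w\in Q_x\cap Q_y$. Then $x\setminus y\subseteq w\setminus y\subseteq P_y$, and likewise $y\setminus x\subseteq P_x$. Both differences have size at most $r$ and $x$ is not bad, so $x\cup y\in F$. Since $x\cup y\subseteq w$, this member lies in both $Q_x$ and $Q_y$. Hence $x=x\cup y=y$.\qed

\subsection{Proof of Lemma~\ref{lem:interior}}\label{sec:interior}

We first show that freeness is inherited along short upward steps.

\begin{claim}\label{claim:free}
Let $x$ be a free member, and let $x'\supseteq x$ be a member with $|x'\setminus x|\le r$. If $x'$ is not bad, then $x'$ is free.
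\end{claim}

\begin{proof}
Let $P\subseteq[n]\setminus x'$ have size $r$. The set $P$ is disjoint from $x$ and is not a trap for $x$. So there is a nonempty $T\subseteq P$ for which $y=x\cup T$ is a member. The differences $x'\setminus y=x'\setminus x$ and $y\setminus x'=T$ both have size at most $r$. Since $x'$ is not bad, $x'\cup y=x'\cup T$ is a member. Thus $P$ is not a trap for $x'$.
\end{proof}

For the first part of the lemma, let $w'=w\cup\{j\}$, and let $x\subseteq w$ be a free member with $|w\setminus x|\le r-1$. We must show that $x\subseteq I(w')$. This is immediate if $|w'\setminus x|\le r-1$. Otherwise $w'\setminus x$ has size exactly $r$. It is not a trap for $x$, so there is a member $x'$ with $x\subsetneq x'\subseteq w'$. Then $|x'\setminus x|\le r$ and $|w'\setminus x'|\le r-1$. In particular, $x'$ is within distance $r$ of the clean point $w$, so it is not bad. By Claim~\ref{claim:free}, $x'$ is free. Therefore $x\subseteq x'\subseteq I(w')$.

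For the second part, let $M$ be the set of members $x\subseteq w$ with $|w\setminus x|\le r-1$. No point of $M$ is bad, because $w$ is clean. Any $x,y\in M$ satisfy $x\setminus y\subseteq w\setminus y$ and $y\setminus x\subseteq w\setminus x$, so both differences have size less than $r$. It follows that $x\cup y$ is a member, and hence that $x\cup y\in M$. So $M$ is union-closed. If $I(w)=w\ne\emptyset$, then $w$ is the union of a nonempty subfamily of $M$, and thus $w\in M\subseteq F$.\qed

\section{Testing monotone valuations by splitting}\label{sec:split}

Theorem~\ref{thm:sandwich} concerns the following test. It makes at most $k+1$ queries and never rejects a subadditive function.

\begin{algorithm}[h]
Draw $x\in\cube$ and $t\in\{2,\ldots,k\}$ independently and uniformly\;
Draw a uniformly random coloring $\chi:[n]\to[t]$\;
For each $j\le t$, let $x^{(j)}\gets\{i\in x:\chi(i)=j\}$\;
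If $f(x)>\sum_{j=1}^t f(x^{(j)})$, reject; otherwise, accept\;
\caption{\textsc{Split Test}$(f,k)$}
\label{alg:split}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:sandwich}}

The proof relies on a regularity lemma, which we prove in Section~\ref{sec:reg}.

\begin{lemma}\label{lem:reg}
For every $\delta>0$ there is a constant $K$ with the following property. For every monotone $f\in\calF_n$, there are $J\subseteq[n]$ with $|J|\le K$ and $\rho\in[\frac14,\frac12]$ such that
\[
\E_{u\in\{0,1\}^J}\Big[\Var_{\mu_\rho}[f_u]\Big]\le\delta .
\]
\end{lemma}

Apply the lemma with $\delta=1/(4k^4)$ to obtain $K$, $J$, and $\rho$. Let $\nu(u)$ and $\sigma(u)$ be the mean and the standard deviation of $f_u$ under $\mu_\rho$. By the Cauchy--Schwarz inequality, $\E_u[\sigma(u)]\le1/(2k^2)$.

Let $q(u)$ be the least $s\ge0$ for which $\Pr_{y\sim\mu_\rho}[f_u(y)>s]\le1/k^2$. Let $a(u)$ be the least multiple of $1/k$ that is strictly greater than $q(u)$. Both functions are monotone in $u$ because $f$ is monotone, and $a(u)\ge1/k$. By Chebyshev's inequality,
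\begin{equation}\label{eq:cheb}
a(u)\le q(u)+\tfrac1k\le\nu(u)+k\sigma(u)+\tfrac1k .
\end{equation}
A \emph{cover} of $u$ is a sequence $u_1,\ldots,u_t\in\{0,1\}^J$ whose union contains $u$. Its \emph{cost} is $\sum_ja(u_j)$. Let $U(u)$ be the minimum of $1$ and the least cost of a cover of $u$ with $t\ge2$ sets, and let
\[
L(u)=\min\{a(u),U(u)\}.
\]

\begin{claim}
The triple $\calS=(J,L,U)$ is a $k$-sandwich.
\end{claim}

\begin{proof}
Both functions are monotone with values in $\{0,\frac1k,\ldots,1\}$, and $L\le U$. The inequality $U(u\cup v)\le L(u)+L(v)$ is trivial if $L(u)=1$ or $L(v)=1$. Otherwise $L(u)$ and $L(v)$ are the costs of covers of $u$ and of $v$, each with at least one set. Concatenating them gives a cover of $u\cup v$ with at least two sets.
\end{proof}

We now bound separately the error that comes from each side of the sandwich.

\begin{claim}[Lower side]\label{claim:lower}
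$\E_x\big[(L(x_J)-f(x))_+\big]\le2/k$.
\end{claim}

\begin{proof}
For fixed $u$, the function $y\mapsto(a(u)-f_u(y))_+$ is non-increasing. Since $\rho\le\frac12$, its expectation under the uniform distribution is at most its expectation under $\mu_\rho$. By~\eqref{eq:cheb}, the latter is at most
\[
\tfrac1k+k\sigma(u)+\E_{y\sim\mu_\rho}\big|\nu(u)-f_u(y)\big|\le\tfrac1k+(k+1)\sigma(u).
\]
Averaging over $u$ and using $L\le a$ gives the bound $\frac1k+\frac{k+1}{2k^2}\le\frac2k$.
\end{proof}

\begin{claim}[Upper side]\label{claim:upper}
$\Pr_x\big[f(x)>U(x_J)\big]\le1/k+k^{K+1}\rej_k(f)$.
\end{claim}

\begin{proof}
It suffices to prove that for every $u\in\{0,1\}^J$,
\begin{equation}\label{eq:reject}
\Pr[\text{the test rejects}\mid x_J=u]\ge k^{-K-1}\Big(\Pr_y[f_u(y)>U(u)]-\tfrac1k\Big),
\end{equation}
and then to average over $u$. If $U(u)=1$, the right-hand side is negative. Otherwise, fix a cover $u_1,\ldots,u_{s}$ of $u$ with $s\ge2$ and cost $U(u)$. Each set costs at least $1/k$, so $s\le k$. Since $a$ is monotone, we may shrink the sets so that they partition $u$, with empty parts allowed.

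Given $x_J=u$, the test chooses $t=s$ and gives color $j$ to every element of $u_j$, for all $j$, with probability at least $k^{-K-1}$. Condition on this event. The restriction $y$ of $x$ to $[n]\setminus J$ is still uniform. Each part has the form $x^{(j)}=(u_j,y^{(j)})$, where $y^{(j)}$ has distribution $\mu_{1/(2s)}$. Since $1/(2s)\le\frac14\le\rho$ and $f$ is monotone,
\[
\Pr\big[f(x^{(j)})>q(u_j)\big]\le1/k^2\qquad\text{for each }j\le s .
\]
By the union bound, $\sum_jf(x^{(j)})\le\sum_ja(u_j)=U(u)$ except with probability at most $1/k$. Whenever this inequality holds and $f_u(y)>U(u)$, the test rejects. This proves~\eqref{eq:reject}.
\end{proof}

Finally, $|f(x)-f^{\calS}(x)|=(L(x_J)-f(x))_++(f(x)-U(x_J))_+$, and the second term is at most $1$. Theorem~\ref{thm:sandwich} follows from Claims~\ref{claim:lower} and~\ref{claim:upper}.\qed

\subsection{Proof of Lemma~\ref{lem:reg}}\label{sec:reg}

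For $J\subseteq[n]$, define
\[
\Phi(J,\rho)=\E_{u\in\{0,1\}^J}\ \E_{y\sim\mu_\rho}[f(u,y)] .
\]
This is a non-decreasing polynomial in $\rho\in[0,1]$, with values in $[0,1]$. Let $m\ge2$ be an integer that we choose later. Put $s_0=0$ and $s_{t+1}=s_t+2^{s_t}$, and let
\[
\Phi_t(\rho)=\max_{|J|\le s_t}\Phi(J,\rho).
\]
Each $\Phi_t$ is continuous, non-decreasing, and piecewise polynomial, and $0\le\Phi_t\le\Phi_{t+1}\le1$.

Draw $t\in\{0,\ldots,m-1\}$ and $\rho\in[\frac14,\frac38]$ independently and uniformly. Then $\E[\Phi_t'(\rho)]\le8$, and by telescoping $\E[\Phi_{t+1}(\rho)-\Phi_t(\rho)]\le1/m$. By Markov's inequality, we can fix $t$ and $\rho$ such that $\Phi_t$ is differentiable at $\rho$ and
\begin{equation}\label{eq:choice}
\Phi_t'(\rho)\le24,\qquad\Phi_{t+1}(\rho)-\Phi_t(\rho)\le3/m .
\end{equation}
Let $J$ attain the maximum in the definition of $\Phi_t(\rho)$. If $J=[n]$, all the variances are zero, so assume that $J\ne[n]$.

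We first bound the total influence. The function $\Phi_t-\Phi(J,\cdot)$ is nonnegative and vanishes at $\rho$, so its derivative at $\rho$ is zero. By~\eqref{eq:russo} and~\eqref{eq:choice},
\begin{equation}\label{eq:total}
\E_u\Big[\sum_{i\notin J}\Inf_i^\rho(f_u)\Big]\le24 .
\end{equation}

Next we bound the largest influence. For each $u$, let $i(u)\notin J$ maximize $\Inf_i^\rho(f_u)$, and let $\tau(u)$ be the maximum value. The set $J'=J\cup\{i(u):u\in\{0,1\}^J\}$ has size at most $s_{t+1}$. Passing from $\Phi(J,\rho)$ to $\Phi(J',\rho)$ raises the bias of every coordinate of $J'\setminus J$ from $\rho$ to $\frac12$. For fixed $u$, raising the bias of $i(u)$ alone increases the expectation of $f_u$ by $(\frac12-\rho)\tau(u)\ge\tau(u)/8$. Raising the other biases afterwards cannot decrease it, because $f_u$ is monotone. Hence
\[
\tfrac18\E_u[\tau(u)]\le\Phi(J',\rho)-\Phi(J,\rho)\le\Phi_{t+1}(\rho)-\Phi_t(\rho)\le3/m .
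\]
So $\tau(u)>m^{-1/2}$ for at most a $24/\sqrt m$ fraction of the settings $u$. For these settings we bound the variance by $1$, and for the others we apply Proposition~\ref{prop:kkl} with $\tau=m^{-1/2}$. Together with~\eqref{eq:total}, this gives
\[
\E_u\Big[\Var_{\mu_\rho}[f_u]\Big]\le\frac{24}{\sqrt m}+\frac{48C}{\ln m}.
\]
The right-hand side is at most $\delta$ for some $m=2^{O(1/\delta)}$, and the lemma holds with $K=s_m$.\qed

\section{Applications}

Theorem~\ref{thm:uc} applies directly to two other properties. A Boolean function that is $\epsilon$-far from subadditive in $\ell_p$ distance has a zero set that is $\epsilon^p$-far from union-closed. So subadditivity of Boolean functions can be tested in the $\ell_p$ model with $n^{O(p\log(1/\epsilon))}$ queries. Also, a Boolean function is computed by a Horn CNF exactly when its satisfying assignments are closed under intersection~\cite{Hor51}. Complementing the inputs shows that this property can be tested with $n^{O(\log(1/\epsilon))}$ queries.

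We now derive Theorems~\ref{thm:promise} and~\ref{thm:both} from Theorem~\ref{thm:sandwich}. We may assume that $\epsilon\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:promise}]
Let $k=\lceil4/\epsilon^p\rceil$ and $K=K(k)$. Run the \textsc{Split Test} $2k^{K+2}$ times, and reject if any run rejects. Subadditive functions are always accepted.

Suppose that $f$ is monotone and $\epsilon$-far from subadditive, and let $\calS$ be the sandwich given by Theorem~\ref{thm:sandwich}. The function $f^{\calS}$ is subadditive, so $\|f-f^{\calS}\|_1\ge\epsilon^p\ge4/k$ by~\eqref{eq:lp}. Hence $\rej_k(f)\ge k^{-K-2}$, and some run rejects with probability at least $1-e^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
For the upper bound, let $k=\lceil7/\epsilon^p\rceil$ and $K=K(k)$. There are at most $N=(n+1)^K(k+1)^{2^{K+1}}$ different $k$-sandwiches of size at most $K$. By Hoeffding's inequality and the union bound, $O(k^2\log N)$ uniform samples suffice to estimate $\|f-f^{\calS}\|_1$ to within $1/k$ for all of them at once, with probability at least $\frac23$. For fixed $\epsilon$ and $p$, this is $O(\log n)$ samples. The tester accepts if some estimate is at most $4/k$ and the monotonicity tester of Theorem~\ref{thm:known}, run with distance parameter $1/k$, also accepts.

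If $f$ is monotone and subadditive, then by Theorem~\ref{thm:sandwich} it is accepted whenever the estimates are accurate. Conversely, suppose that $\|f-g\|_1\le1/k$ for some monotone $g$, and that $\|f-f^{\calS}\|_1\le5/k$ for some sandwich $\calS$. By Fact~\ref{fact:clip}, $g^{\calS}$ is monotone and subadditive, and $\|f-g^{\calS}\|_1\le6/k<\epsilon^p$. By~\eqref{eq:lp}, $f$ is then not $\epsilon$-far from the property. So an $\epsilon$-far function fails one of these two conditions, and it is rejected with probability at least $\frac23$.

For the lower bound, given $g:\cube\to\{0,1\}$, let $f=(1+g)/2$. This function is always subadditive, and it is monotone if $g$ is. If $g$ is $c$-far from monotone, then by Fact~\ref{fact:matching}, $f$ is $c/4$-far from monotone in $\ell_1$ distance, and hence in $\ell_p$ distance. The bound follows from the second part of Theorem~\ref{thm:known}.
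\end{proof}

\section{Testing general real-valued functions}

It remains to prove Theorem~\ref{thm:general}. The lower bounds come from a single construction. For $A,B\subseteq\cube$, define $f_{A,B}\in\calF_{n+2}$ by
\[
f_{A,B}(b_1,b_2,x)=
\begin{cases}
\frac13&\text{if }(b_1,b_2)=(1,0)\text{ and }x\in A,\text{ or if }(b_1,b_2)=(0,1),\\[2pt]
1&\text{if }(b_1,b_2)=(1,1)\text{ and }x\in B,\\[2pt]
\frac23&\text{otherwise.}
\end{cases}
\]
A \emph{conflict} is a pair $(x,z)\in A\times B$ with $x\subseteq z$. A set of conflicts is a \emph{matching} if its first entries are distinct and its second entries are distinct.

\begin{lemma}\label{lem:gadget}
If there is no conflict, then $f_{A,B}$ is subadditive. If there is a matching of $\eta2^n$ conflicts, then $f_{A,B}$ is $\eta/12$-far from subadditive in $\ell_p$ distance for every $p\ge1$.
\end{lemma}

\begin{proof}
A violation of subadditivity must consist of two points of value $\frac13$ whose union has value $1$. These points are $(1,0,x)$ and $(0,1,y)$ with $x\in A$ and $x\cup y\in B$, and so $(x,x\cup y)$ is a conflict.

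Conversely, a conflict $(x,z)$ gives the three points $(1,0,x)$, $(0,1,z)$, and $(1,1,z)$. They have values $\frac13$, $\frac13$, and $1$, and the third is the union of the first two. Any subadditive function differs from $f_{A,B}$ by a total of at least $\frac13$ on these points. The triples that come from a matching are disjoint, so the $\ell_1$ distance is at least $\eta2^n/(3\cdot2^{n+2})=\eta/12$. Now apply~\eqref{eq:lp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\epsilon\le c/24$, where $c$ is the constant in Theorem~\ref{thm:known}. Given a Boolean function $g$, take $A=g^{-1}(1)$ and $B=g^{-1}(0)$. If $g$ is monotone, there is no conflict. If $g$ is $c$-far from monotone, Fact~\ref{fact:matching} gives a matching of at least $c2^{n-1}$ conflicts.

Given a family $F$, take $A=F$ and $B=\{[n]\setminus y:y\in F\}$. A conflict corresponds to a pair of disjoint members, so there is none if $F$ is intersecting. In any case, take a maximal matching, and for each of its conflicts $(x,z)$ delete $x$ and $[n]\setminus z$ from $F$. By maximality, what remains is intersecting. So if $F$ is $c$-far from intersecting, the matching has at least $c2^{n-1}$ conflicts.

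In both cases, a query to $f_{A,B}$ can be answered with at most one query to the original input. By Lemma~\ref{lem:gadget}, an $\epsilon$-tester for subadditivity therefore gives $c$-testers for monotonicity and for intersecting families. The reduction preserves non-adaptivity and one-sided error, so all three lower bounds follow from Theorem~\ref{thm:known}.

For the upper bound we adapt the union-closedness tester of~\cite{CDLNS24}. Let $M$ be the set of points whose size is within $\Delta=\lceil\sqrt{(n/2)\ln(4/\epsilon^p)}\,\rceil$ of $n/2$. By Hoeffding's inequality, $M$ contains all but an $\epsilon^p/2$ fraction of the cube. Let $g(z)$ be the minimum of $1$ and all sums $\sum_jf(x_j)$, taken over nonempty sequences of points $x_j\in M$ with union $z$. Concatenating sequences shows that $g$ is subadditive. Also $g\le f$ on $M$, with equality if $f$ is subadditive.

If $f$ is $\epsilon$-far from subadditive, then $g\ne f$ on at least an $\epsilon^p$ fraction of the cube. So at least an $\epsilon^p/2$ fraction of all points $z$ lie in $M$ and satisfy $g(z)<f(z)$. For $z\in M$, the value $g(z)$ is determined by the values of $f$ within distance $2\Delta$ of $z$. The tester checks $\lceil4/\epsilon^p\rceil$ random points and rejects if it finds such a $z$. It is non-adaptive, has one-sided error, and makes $O((n+1)^{2\Delta}/\epsilon^p)=2^{\tilde O(\sqrt n)}$ queries.
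\end{proof}

\begin{thebibliography}{99}

\bibitem{BRY14}
P.~Berman, S.~Raskhodnikova, and G.~Yaroslavtsev.
$L_p$-testing. In \emph{STOC}, 2014.

\bibitem{BB17}
E.~Blais and A.~Bommireddi.
Testing submodularity and other properties of valuation functions. In \emph{ITCS}, 2017. arXiv:1611.07879.

\bibitem{BLR93}
M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.}, 47(3), 1993.

\bibitem{CDLNS24}
X.~Chen, A.~De, Y.~Li, S.~Nadimpalli, and R.~A. Servedio.
Testing intersecting and union-closed families. In \emph{ITCS}, 2024. arXiv:2311.11119.

\bibitem{CWX17}
X.~Chen, E.~Waingarten, and J.~Xie.
Beyond Talagrand functions: new lower bounds for testing monotonicity and unateness. In \emph{STOC}, 2017.

\bibitem{DF09}
I.~Dinur and E.~Friedgut.
Intersecting families are essentially contained in juntas. \emph{Combin. Probab. Comput.}, 18, 2009.

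\bibitem{FV16}
V.~Feldman and J.~Vondr\'ak.
Optimal bounds on approximation of submodular and XOS functions by juntas. \emph{SIAM J. Comput.}, 45(3), 2016.

\bibitem{FR18}
E.~Friedgut and O.~Regev.
Kneser graphs are like Swiss cheese. \emph{Discrete Analysis}, 2018.

\bibitem{GGLRS00}
O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky.
Testing monotonicity. \emph{Combinatorica}, 20(3), 2000.

\bibitem{Hor51}
A.~Horn.
On sentences which are true of direct unions of algebras. \emph{J. Symbolic Logic}, 16(1), 1951.

\bibitem{Kar17}
I.~Karpas.
Two results on union-closed families. arXiv:1708.01434, 2017.

\bibitem{KMS18}
S.~Khot, D.~Minzer, and M.~Safra.
On monotonicity testing and Boolean isoperimetric-type theorems. \emph{SIAM J. Comput.}, 47(6), 2018.

\bibitem{Lif20}
N.~Lifshitz.
Hypergraph removal lemmas via robust sharp threshold theorems. \emph{Discrete Analysis}, 2020.

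\bibitem{PY26}
D.~Palit and Y.~Yoshida.
Submodularity is barely testable. arXiv:2611.02374, 2026.

\bibitem{Rei03}
D.~Reimer.
An average set size theorem. \emph{Combin. Probab. Comput.}, 12(1), 2003.

\bibitem{SV14}
C.~Seshadhri and J.~Vondr\'ak.
Is submodularity testable? \emph{Algorithmica}, 69(1), 2014.

\bibitem{Tal94}
M.~Talagrand.
On Russo's approximate zero-one law. \emph{Ann. Probab.}, 22(3), 1994.

\end{thebibliography}

\appendix

\section{Missing proof from Section~\ref{sec:prelims}}\label{app:proofs}

Let $\Delta_ig=g-\E_{y_i}[g]$, where the expectation resamples coordinate $i$ with bias $\rho$. All norms in this appendix are with respect to $\mu_\rho$.

\begin{thm}[Talagrand~\cite{Tal94}]\label{thm:talagrand}
There is an absolute constant $C_0$ such that for every $\rho\in[\frac14,\frac12]$ and every real-valued function $g$ on a hypercube,
\[
\Var_{\mu_\rho}[g]\le C_0\sum_{i:\,\Delta_ig\ne0}\frac{\|\Delta_ig\|_2^2}{1+\ln\big(\|\Delta_ig\|_2/\|\Delta_ig\|_1\big)} .
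\]
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:kkl}]
Fix $i$ with $\Delta_ig\ne0$, and write $s=\|\Delta_ig\|_1$ and $v=\|\Delta_ig\|_2$. Since $g$ is monotone with values in $[0,1]$, we have $|\Delta_ig(y)|\le g(y\cup\{i\})-g(y\setminus\{i\})\le1$. Hence $v^2\le s\le\Inf_i^\rho(g)\le\tau$, and also $v\ge s$.

If $v\ge s^{3/4}$, then $\ln(v/s)\ge\frac14\ln(1/\tau)$, so the $i$th term in Theorem~\ref{thm:talagrand} is at most $4s/\ln(1/\tau)$. Otherwise, that term is at most $v^2\le s^{3/2}\le s\sqrt\tau\le2s/\ln(1/\tau)$. Summing over $i$ proves the proposition with $C=4C_0$.
\end{proof}

\end{document}
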